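\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\Pls}{P_{\rm ls}}
\newcommand{\Els}{E_{\rm ls}}
\newcommand{\Emin}{E_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left[\!\left[#1\right]\!\right]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Tight Frames with Free Scalings and the Exact Worst Case\\ of the Least-Squares Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The canonical tight frame solves the least-squares problem in which all frame vectors share one scale factor. If each vector has a scale factor of its own, the problem becomes minimum-error quantum detection, for which no general closed-form solution is known. The largest loss incurred by keeping the canonical frame is determined exactly.

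For vectors of equal norm, the squared error of the canonical frame is at most $\kappa_0\approx1.2021$ times the minimum. For arbitrary norms, a weighted canonical frame (the least-squares measurement) achieves the factor $\kappa\approx1.2232$. Both constants are optimal; the best previous constant was $5/4$.

More generally, the worst-case success probability of the least-squares measurement is found for every value of the optimal success probability. The bound also holds for mixed states and for the quadratic recovery of quantum channels.
\end{abstract}

\section{Introduction}

The canonical frame is the standard way of turning a spanning set of vectors into a tight frame. Eldar and Forney \cite{EF02} proved that a multiple of it is the closest tight frame in the least-squares sense, whether the common scale is prescribed or optimized. They also showed that its Neumark extension, suitably scaled, is the closest set of orthogonal vectors of \emph{equal} norm. The normalized case is treated as well in \cite{FPT02,AC17}.

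Here we let every vector have its own scale factor, so that the competitors are all orthogonal sets. This problem is equivalent to discriminating pure quantum states with minimum probability of error. It can be solved numerically by semidefinite programming \cite{EMV03,E06}, but closed forms are known only in special cases, such as geometrically uniform (GU) sets \cite{EF01}. The natural closed-form candidate is the canonical frame of the vectors weighted by their norms. It was introduced by Holevo \cite{H78} and is an instance of the weighted least-squares measurement of \cite{EF01}. We call it, and its extension to mixed states \cite{JRF02,T09b}, the \emph{least-squares measurement} (LSM).

Let $P$ be the optimal success probability and $\Pls$ that of the LSM. Tyson \cite{T09b} proved that $\Pls\ge P^2$, the analogue of the bound of Barnum and Knill \cite{BK02} for the pretty good measurement. Thus the LSM at most doubles the error. Recently Li, Zheng and Jiang \cite{LZJ26} obtained
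\begin{equation}\label{eq:lzj}
\Pls\ge \frac{2P^{3/2}}{1+\sqrt P},
\end{equation}
which lowers the factor from $2$ to $5/4$. This is the strongest general bound known to us. Their result covers a family of weightings, among which the quadratic weighting of the LSM has the best guarantee, and they leave open the determination of the sharpest estimates.

We settle this question for the LSM. In Section~\ref{sec:constraints} we derive two constraints that link the LSM to an optimal measurement. The first leads to (\ref{eq:lzj}); the second is the new ingredient. In Section~\ref{sec:general} we use them to find the exact worst-case value $f(P)$ of $\Pls$. It equals the right side of (\ref{eq:lzj}) up to $P\approx0.6880$ and is strictly larger from there on, until $P=1$. The optimal error factor is $\kappa\approx1.2232$.

In Section~\ref{sec:equal} we consider vectors of equal norm, for which the LSM is the canonical frame itself. A further inequality, for block matrices, gives the smaller optimal factor $\kappa_0\approx1.2021$. The extremal sets are unions of two GU sets. Section~\ref{sec:recovery} extends the bound $f$ to the full setting of \cite{LZJ26}, which includes channel recovery, and Section~\ref{sec:compare} compares the results with earlier ones. We begin with notation and some matrix facts.

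\section{Preliminaries}\label{sec:prelim}

All spaces are complex and finite-dimensional.

\subsection{Frames with free scalings}

Let $\phi_1,\dots,\phi_n$ be nonzero vectors that span $\U$. Let $M:\CCC^n\to\U$ be a contraction with columns $\mu_i$. These columns form a normalized tight frame when $MM^*=I$. Stacking $M$ on $(I-M^*M)^{1/2}$ gives orthonormal columns $\tilde\mu_i$ whose projections onto $\U$ are the $\mu_i$. Optimizing one scale factor for each vector leaves the squared error
\begin{equation}\label{eq:E}
E(M)=\min_{c_1,\dots,c_n}\sum_i\|\phi_i-c_i\tilde\mu_i\|^2
=\sum_i\left(\|\phi_i\|^2-|\inner{\mu_i}{\phi_i}|^2\right).
\end{equation}
Every set of $n$ orthogonal vectors in a sufficiently large space containing $\U$ consists of multiples of orthonormal vectors, whose projections onto $\U$ form a contraction. Hence $\Emin=\min_M E(M)$ is the squared distance from $\{\phi_i\}$ to the closest orthogonal set. Since $E$ is concave, the minimum is attained at an extreme contraction, that is, at a normalized tight frame.

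\subsection{The least-squares measurement}

An \emph{ensemble} is a family of nonzero operators $\rho_i\ge0$ with $\sum_i\tr\rho_i=1$; the prior probabilities are included in the $\rho_i$. We work on the span $\U$ of their ranges. A measurement is a family $N_i\ge0$ with $\sum_iN_i=I$. We write
\[
P=\max_{\{N_i\}}\sum_i\tr\rho_iN_i,\qquad \eps=1-P .
\]
The LSM and its success probability are defined by
\[
T=\sum_i\rho_i^2,\qquad X=T^{1/2},\qquad
\widehat N_i=X^{-1}\rho_i^2X^{-1},\qquad \Pls=\sum_i\tr\rho_i\widehat N_i .
\]

Suppose that $\rho_i=\phi_i\phi_i^*$. Then $\widehat N_i=\hat\mu_i\hat\mu_i^*$, where the vectors $\hat\mu_i=\|\phi_i\|X^{-1}\phi_i$ are the canonical frame of $\{\|\phi_i\|\phi_i\}$. The error (\ref{eq:E}) of this frame is $\Els=1-\Pls$. Moreover $\Emin=1-P$. Indeed, any $N_i$ dominates $\mu_i\mu_i^*$ with $\mu_i=N_i\phi_i/\inner{\phi_i}{N_i\phi_i}^{1/2}$ (taken to be zero if $N_i\phi_i=0$), and this replacement does not change $\inner{\phi_i}{N_i\phi_i}$. The ratio $\Els/\Emin$ is unaffected by a common rescaling of the $\phi_i$.

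\subsection{Matrix inequalities}

We use the following standard facts \cite{B97}. The function $x^{1/2}$ is operator increasing and $x^{-1/2}$ is operator decreasing. For $Y\ge0$,
\begin{equation}\label{eq:var}
2\tr Y^{1/2}=\inf_{Z>0}\left(\tr Z+\tr YZ^{-1}\right).
\end{equation}
Let a matrix $A$ have singular values $r_1\ge r_2\ge\cdots$, padded with zeros as needed. Then $|\tr Q_1^*AQ_2|\le r_1+\dots+r_m$ for isometries $Q_1,Q_2$ with $m$ columns (Ky Fan). Also $\sum_j(r_j-1)_+^2\le\|A-C\|_F^2$ for every contraction $C$ (Mirsky).

The next lemma is a form of the known submodularity of $\tr Y^{1/2}$; see \cite{S13}.

\begin{lemma}\label{lem:sub}
If $T>0$, $D_i\ge0$ and $D=\sum_iD_i\le T$, then
\[
\tr(T-D)^{1/2}-\tr T^{1/2}\le\sum_i\left(\tr(T-D_i)^{1/2}-\tr T^{1/2}\right).
\]
\end{lemma}
\begin{proof}
The left side is $-\frac12\int_0^1\sum_i\tr D_i(T-sD)^{-1/2}\,ds$. Use $(T-sD)^{-1/2}\ge(T-sD_i)^{-1/2}$ in the $i$th term and integrate.
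\end{proof}

\section{Two Constraints on the Least-Squares Measurement}\label{sec:constraints}

Fix an optimal measurement $\{N_i\}$. On the range of $\rho_i$ define
\[
K_i=\rho_i^{1/2}X^{-1}\rho_i^{1/2},\qquad
A_i=\rho_i^{1/2}N_i\rho_i^{1/2},\qquad B_i=\rho_i-A_i .
\]
Then $A_i,B_i\ge0$. Since $\rho_i^2\le T$, we have $\rho_i\le X$ and therefore $0<K_i\le I$. For a real function $h(x)$ on $(0,1]$, put
\[
\av{h}_+=\sum_i\tr A_ih(K_i),\qquad \av{h}_-=\sum_i\tr B_ih(K_i).
\]
These are positive linear functionals. From the definitions,
\begin{equation}\label{eq:moments}
\av{1}_+=P,\quad \av{1}_-=\eps,\quad
\av{x}_++\av{x}_-=\tr X,\quad \av{x^2}_++\av{x^2}_-=\Pls .
\end{equation}

The operator $X^{-1/2}\rho_i^{1/2}K_i^{-1}\rho_i^{1/2}X^{-1/2}$ is an orthogonal projector, so $\rho_i^{1/2}K_i^{-1}\rho_i^{1/2}\le X$. Taking the trace against $N_i$ and summing gives $\av{1/x}_+\le\tr X$. This is the first constraint:
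\begin{equation}\label{eq:C1}
\av{1/x-x}_+\le\av{x}_- .
\end{equation}

The second constraint comes from measuring how far $\tr X$ falls when part of one state is removed. For a function $\alpha:(0,1]\to[0,1)$, let
\[
L(x)=\frac{x}{1-\alpha(x)x}.
\]

\begin{lemma}\label{lem:one}
Let $X>0$ and $0\le\rho\le X$, and let $K=\rho^{1/2}X^{-1}\rho^{1/2}$ on the range of $\rho$. Let $B\ge0$ act on that range, with $D=\rho^{1/2}B\rho^{1/2}\le X^2$. Then
\[
2\tr(X^2-D)^{1/2}-2\tr X\le\tr\rho\,(\alpha^2L)(K)-\tr B\,L(K).
\]
\end{lemma}
\begin{proof}
Take $Z=X-\rho^{1/2}\alpha(K)\rho^{1/2}$. Because $\alpha(K)K<I$, we have $Z>0$ and
\[
Z^{-1}=X^{-1}+X^{-1}\rho^{1/2}\gamma(K)\rho^{1/2}X^{-1},\qquad
\gamma(x)=\frac{\alpha(x)}{1-\alpha(x)x}.
\]
Consequently
\begin{gather*}
\tr Z=\tr X-\tr\rho\,\alpha(K),\qquad
\tr X^2Z^{-1}=\tr X+\tr\rho\,\gamma(K),\\
\tr DZ^{-1}=\tr B\left(K+K^2\gamma(K)\right).
\end{gather*}
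Now use (\ref{eq:var}) with $Y=X^2-D$, noting that $\gamma-\alpha=\alpha^2L$ and $x+x^2\gamma=L$.
\end{proof}

We apply the lemmas to $T'=\sum_i\rho_iN_i\rho_i$, the operator that drives the iteration of \cite{JRF02,T10}. For any $Z>0$, expanding $\|Z^{1/2}N_i^{1/2}-Z^{-1/2}\rho_iN_i^{1/2}\|_F^2\ge0$ and summing over $i$ gives $2P\le\tr Z+\tr T'Z^{-1}$. By (\ref{eq:var}),
\begin{equation}\label{eq:PT}
P\le\tr (T')^{1/2}.
\end{equation}
Furthermore $T'=T-\sum_iD_i$, where $D_i=\rho_i^{1/2}B_i\rho_i^{1/2}$. Lemmas~\ref{lem:sub} and~\ref{lem:one} therefore give
\[
2P\le2\tr X+\av{\alpha^2L}_++\av{\alpha^2L}_--\av{L}_- .
\]
By (\ref{eq:moments}), this is the second constraint: for every choice of $\alpha$,
\begin{equation}\label{eq:C2}
\av{2(1-x)-\alpha^2L}_+\le\av{2x-(1-\alpha^2)L}_- .
\end{equation}

\section{The Worst Case for Arbitrary Norms}\label{sec:general}

We now minimize $\Pls$ subject to (\ref{eq:moments}), (\ref{eq:C1}) and (\ref{eq:C2}), and then construct vector sets that approach the minimum. For $0\le b\le1$ write
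\begin{equation}\label{eq:psi}
\bar b=\sqrt{1-b^2},\qquad \psi(b)=\frac{b\bar b}{1+\bar b}=b-\frac{b}{1+\bar b}.
\end{equation}
The derivative $\psi'(b)=1-1/(\bar b(1+\bar b))$ is decreasing, so $\psi$ is concave. We will need the values
\begin{equation}\label{eq:num}
0.204<\psi(0.43)<0.205,\qquad 0.417<\psi'(0.43)<0.418 .
\end{equation}

\subsection{Reduction to two points}

\begin{lemma}\label{lem:cert}
Let $0<g\le1$, $0<b<1$ and $\lambda,\nu\ge0$ satisfy
\begin{equation}\label{eq:kkt}
2g=\lambda(1+g^{-2})+2\nu,\qquad 2b=\lambda+2\nu\psi'(b).
\end{equation}
Assume either that $\nu=0$, or that $g\ge0.91$ and $b\le0.43$. Then
\begin{equation}\label{eq:cert}
\Pls\ge Pg^2+\eps b^2+\lambda\{P(1/g-g)-\eps b\}+2\nu\{P(1-g)-\eps\psi(b)\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau=b/(1+\bar b)$. Choose $\alpha(x)=\tau$ for $x\le0.7$ and $\alpha(x)=0$ for $x>0.7$. The two constraints give $\Pls\ge\av{h_+}_++\av{h_-}_-$, where
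\begin{align*}
h_+(x)&=x^2+\lambda(1/x-x)+2\nu(1-x)-\nu\alpha^2L,\\
h_-(x)&=x^2-\lambda x-2\nu x+\nu(1-\alpha^2)L .
\end{align*}
It suffices to show that $h_+\ge m_+$ and $h_-\ge m_-$ on $(0,1]$, with
\[
m_+=g^2+\lambda(1/g-g)+2\nu(1-g),\qquad m_-=b^2-\lambda b-2\nu\psi(b).
\]
If $\nu=0$, both functions are convex and, by (\ref{eq:kkt}), stationary at $g$ and $b$ respectively, which proves the claim. So assume $g\ge0.91$ and $b\le0.43$. Then $\tau<0.226$ by (\ref{eq:num}), and $\nu\le1$ by (\ref{eq:kkt}).

The function $h_++\nu\alpha^2L$ is the sum of $x^2$ and a convex function. It is stationary at $g$, where its value is $m_+$. Thus $h_+\ge m_++(x-g)^2-\alpha^2L$. This settles $x>0.7$. For $x\le0.7$,
\[
\alpha^2L\le\frac{0.226^2\cdot0.7}{1-0.226\cdot0.7}<0.043<0.21^2\le(x-g)^2 .
\]

For $x\le0.7$, $h_-$ agrees with the convex function
\[
x^2-(\lambda+2\nu)x+\nu(1-\tau^2)\frac{x}{1-\tau x}.
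\]
The identities $1-\tau b=\bar b$ and $1-\tau^2=2\bar b/(1+\bar b)$, together with (\ref{eq:kkt}), show that this function is stationary at $b$ with value $m_-$. For $x>0.7$ we have $h_-=x^2-(\lambda+\nu)x$. Eliminating $\lambda$ by (\ref{eq:kkt}) gives
\[
h_-(x)-m_-=(x-b)^2-\nu\left(x-2\ell_b(x)\right),\qquad
\ell_b(x)=\psi(b)+\psi'(b)(x-b).
\]
Put $s=x-0.43>0.27$. By concavity $\ell_b(x)\ge\ell_{0.43}(x)$, so (\ref{eq:num}) yields
\[
x-2\ell_b(x)\le0.022+0.166s\le s^2\le(x-b)^2 .
\]
Since $0\le\nu\le1$, it follows that $h_-(x)\ge m_-$.
\end{proof}

\subsection{Choice of the multipliers}\label{sec:mult}

Let $0<P<1$ and $q=\eps/P$. Define $q_1\approx0.4534$ and $q_2\approx0.4320$ by
\begin{equation}\label{eq:q}
q_1^3+2q_1=1,\qquad q_2=\psi'\Big(q_2\big/\sqrt{1+q_2^2}\Big).
\end{equation}
Each equation has one positive root, by monotonicity. In each of three ranges of $q$ we choose parameters for which the last two terms of (\ref{eq:cert}) vanish. This gives $\Pls\ge Pg^2+\eps b^2$.

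\emph{Case 1, $q\ge q_1$.} With $s=\sqrt P$, take $g=s^{1/2}$, $b=s^{3/2}/(1+s)$, $\lambda=2b$ and $\nu=0$. Then (\ref{eq:kkt}) holds, $P(1/g-g)=\eps b$, and $Pg^2+\eps b^2=2s^3/(1+s)$. This choice is admissible for every $P$ and recovers (\ref{eq:lzj}), the bound of \cite{LZJ26}.

\emph{Case 2, $q_2\le q\le q_1$.} Take $g=(1+q^2)^{-1/2}$ and $b=qg$, so that $g=\bar b>0.91$ and $b<0.43$. Both expressions in braces in (\ref{eq:cert}) vanish. The conditions (\ref{eq:kkt}) read
\[
g\,(1,q)=\tfrac12\lambda\,(2+q^2,1)+\nu\,(1,\psi'(b)).
\]
They have a nonnegative solution because $\psi'(b)\le q\le1/(2+q^2)$ in this range. Here $Pg^2+\eps b^2=(P^3+\eps^3)/(P^2+\eps^2)$.

\emph{Case 3, $q\le q_2$.} The function $P(1-q\psi(b))^2+\eps b^2$ is convex in $b$. Its derivative is $-2\eps H(b)$, where $H(b)=(1-q\psi(b))\psi'(b)-b$. Let $b_2=q_2/\sqrt{1+q_2^2}$. Then $\psi'(b_2)=q_2$ and $1-q_2\psi(b_2)=\bar b_2$, so $H(b_2)\ge\bar b_2q_2-b_2=0$. Also $H(0.43)<0$ by (\ref{eq:num}). The minimizer $b$ therefore lies in $[b_2,0.43)$ and satisfies $H(b)=0$.

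Take this $b$, together with $g=\nu=1-q\psi(b)$ and $\lambda=0$. Then (\ref{eq:kkt}) holds and $P(1-g)=\eps\psi(b)$. Moreover $g=b/\psi'(b)\ge b_2/q_2=\bar b_2>0.91$. For later use we note that
\begin{equation}\label{eq:real}
q\le q_2\le b/\bar b,\qquad\text{and hence}\qquad g\ge\bar b .
\end{equation}

A bound linear in $\eps$ follows from one further choice. Let $b_0\approx0.4216$ solve $\psi'(b_0)=b_0$, and take $b=b_0$, $g=\nu=1$, $\lambda=0$. For every $P\le1$, (\ref{eq:cert}) becomes
\begin{equation}\label{eq:kappa}
1-\Pls\le\kappa\eps,\qquad
\kappa=\max_{0\le b\le1}\left(1-b^2+2\psi(b)\right)\approx1.2232 .
\end{equation}

\subsection{Extremal vector sets}\label{sec:ext}

Let $e_1,\dots,e_N$ be the standard basis of $\CCC^N$. Let $\Pi$ project onto the span of $r$ columns of the $N\times N$ Fourier matrix, so that $\inner{e_j}{\Pi e_j}=r/N$ for all $j$. For $m\ge r$, choose unit vectors $v_1,\dots,v_m$ with $\sum_lv_lv_l^*=k\Pi$, where $k=m/r$. The columns of $r$ rows of the $m\times m$ Fourier matrix provide such vectors after rescaling.

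Consider the vectors $e_j$ and $\sqrt w\,v_l$, where $0<w\le1$. Before normalization by the total weight $N+mw$, every $\rho_i$ is at most $I$. No measurement can then collect more than $\tr I=N$, and measuring in the basis $\{e_j\}$ collects $N$. Hence $P=N/(N+mw)$, that is, $q=(r/N)kw$. Since $T=I+kw^2\Pi$, we find
\[
\Pls=Pg^2+\eps b^2,\qquad g=1-\frac rN(1-y),\qquad b=wy,\qquad y=(1+kw^2)^{-1/2}.
\]
The pairs $(g,b)$ of Section~\ref{sec:mult} arise as follows.
\begin{enumerate}
\item In Case 1 take $r=N$, $w=s/(1+s)$ and $k=q/w=(s^{-2}-1)(1+s^{-1})$. Then $1+kw^2=1/s$. The number $k$ decreases with $s$ and equals $1$ exactly when $q^3+2q=1$, so $k\ge1$.
\item In Case 2 take $r=N=m=1$ and $w=q$.
\item In Case 3 take $k=1$, $w=b/\bar b$ and $r/N=q/w$, which is at most $1$ by (\ref{eq:real}). Then $y=\bar b$ and $g=1-q\psi(b)$.
\end{enumerate}
In all cases $w<1$. If $k$ or $r/N$ is irrational, we approximate it by admissible rationals and adjust $w$ to keep $q$ fixed. Finally, in Case 3,
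\[
\frac{1-Pg^2-\eps b^2}{\eps}=\max_{0\le b\le1}\left(1-b^2+2\psi(b)-q\psi(b)^2\right),
\]
which tends to $\kappa$ as $q\to0$.

The following theorem collects the results of this section.

\begin{theorem}[Worst case of the LSM]\label{thm:main}
Let $\psi$ be given by (\ref{eq:psi}). Let $P_1=1/(1+q_1)\approx0.6880$ and $P_2=1/(1+q_2)\approx0.6983$, with $q_1,q_2$ as in (\ref{eq:q}). Define
\[
f(P)=\begin{cases}
\dfrac{2P^{3/2}}{1+\sqrt P}, & 0<P\le P_1;\\[2ex]
\dfrac{P^3+(1-P)^3}{P^2+(1-P)^2}, & P_1\le P\le P_2;\\[2ex]
\displaystyle\min_{0\le b\le1}\left\{\frac{\left(P-(1-P)\psi(b)\right)^2}{P}+(1-P)b^2\right\}, & P_2\le P\le1.
\end{cases}
\]
\begin{enumerate}
\item Every ensemble of pure or mixed states satisfies $\Pls\ge f(P)$ and $1-\Pls\le\kappa(1-P)$, with $\kappa$ given by (\ref{eq:kappa}).
\item For each $P$, the infimum of $\Pls$ over pure-state ensembles with optimal success probability $P$ is $f(P)$.
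\item For any nonzero vectors $\phi_i$, the canonical frame of $\{\|\phi_i\|\phi_i\}$ satisfies $\Els\le\kappa\Emin$. No smaller constant holds for all vector sets.
\end{enumerate}
\end{theorem}

\section{The Worst Case for Equal Norms}\label{sec:equal}

The sets of Section~\ref{sec:ext} contain vectors of two different lengths. We now show that equal lengths give a strictly smaller constant. For $0<y<1$ put
\begin{equation}\label{eq:par}
z=\sqrt{1-y^2},\qquad t=\frac{y^2}{1+y^2},\qquad
\delta=\frac{(1-y)^2}{1+y^2},\qquad \xi=\frac{y^3}{1-y^4}.
\end{equation}
On $[0.82,0.83]$ we have $0.402<t<0.408$, $0.017<\delta<0.0194$ and $1<\xi<1.09$. On this interval $\delta(2-\xi^2)-t^2(\xi-1)$ is decreasing and changes sign. We fix $y\approx0.8296$ at its zero and define
\begin{equation}\label{eq:c}
c=t^2+\delta(\xi+1),\qquad \kappa_0=1+c\approx1.2021 .
\end{equation}
The choice of $y$ says that $\delta=c(\xi-1)$. Consequently
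\begin{equation}\label{eq:cprop}
2\delta+\delta^2/c=c-t^2<0.041,\qquad c>0.19,\qquad 1-2t>0.184 .
\end{equation}

\subsection{A block matrix inequality}

We first observe that
\begin{equation}\label{eq:scalar}
\sqrt{1+w^2}\le1+tw^2+\delta(y+zw),\qquad w\ge0 .
\end{equation}
The right side minus the left side is positive at $w=0$ and has a double zero at $w=z/y$. Its second derivative $2t-(1+w^2)^{-3/2}$ is increasing, and at $z/y$ it equals $2t-y^3>0$. The difference is thus nonnegative on the interval where it is convex. On the remaining initial interval it is concave with nonnegative end values. This proves (\ref{eq:scalar}).

\begin{lemma}\label{lem:block}
Let $\Gamma=\begin{pmatrix}S&V\\V^*&D\end{pmatrix}\ge0$, where $S$ is $n\times n$, $D$ is $m\times m$ and $m\le n$. Let $r_1\ge\dots\ge r_n$ be the singular values of the first block column $\Gamma_1$. Then
\[
\sum_{j=1}^nr_j\le\tr S+t\tr D+\delta\sum_{j=1}^mr_j .
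\]
\end{lemma}
\begin{proof}
By continuity we may assume that $\Gamma>0$ and that $V$ has rank $m$. Write $V=Q|V|$, where $Q$ is an isometry and $|V|=(V^*V)^{1/2}$. Set $F=|V|D^{-1/2}$. Then
\[
\Gamma=\begin{pmatrix}S_0&0\\0&0\end{pmatrix}+YY^*,\qquad
Y=\begin{pmatrix}QF\\D^{1/2}\end{pmatrix},\qquad S_0=S-VD^{-1}V^*\ge0 .
\]
We have $D^{1/2}=F\Omega$ with $\Omega=D^{1/2}|V|^{-1}D^{1/2}>0$. Let $o_k$ be orthonormal eigenvectors of $\Omega$, with eigenvalues $w_k$. Put $f_k=Fo_k$ and $a_k=\|f_k\|^2$. The vector $Yo_k$ has blocks $Qf_k$ and $w_kf_k$, and $YY^*=\sum_k(Yo_k)(Yo_k)^*$. Therefore
\[
\tr S=\tr S_0+\sum_ka_k,\qquad \tr|V|=\sum_kw_ka_k,\qquad \tr D=\sum_kw_k^2a_k .
\]
The triangle inequality for the trace norm, followed by (\ref{eq:scalar}), gives
\[
\sum_jr_j\le\tr S_0+\sum_ka_k\sqrt{1+w_k^2}
\le\tr S+t\tr D+\delta\Big(y\sum_ka_k+z\tr|V|\Big).
\]
Since $Q^*SQ\ge FF^*$, the expression in parentheses is at most
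\[
y\tr Q^*SQ+z\tr V^*Q=\tr\begin{pmatrix}yQ\\zI\end{pmatrix}^{\!*}\Gamma_1Q .
\]
Both outer factors are isometries with $m$ columns, so Ky Fan's inequality completes the proof.
\end{proof}

\subsection{Error of the canonical frame}

Let $\Phi$ have unit-norm columns $\phi_1,\dots,\phi_n$. Put $T=\Phi\Phi^*$, $X=T^{1/2}$ and $d_i=\inner{\phi_i}{X^{-1}\phi_i}\in(0,1]$. Then
\[
\Els=\sum_i(1-d_i^2),\qquad \tr X=\sum_id_i .
\]
Let $M$ minimize (\ref{eq:E}), with phases chosen so that $\inner{\mu_i}{\phi_i}=\sqrt{v_i}\ge0$. Writing $u_i=1-v_i$, we have $\Emin=\sum_iu_i$.

Let $W=\operatorname{diag}(\sqrt{v_i})$, and let $r_1\ge\dots\ge r_n$ be the singular values of $\Phi W$. Since $M$ and $MW^2$ are contractions,
\begin{equation}\label{eq:r}
\sum_iv_i=\tr M^*\Phi W\le\sum_jr_j,\qquad
\sum_j(r_j-1)_+^2\le\|\Phi W-MW^2\|_F^2\le\sum_iu_iv_i .
\end{equation}

Let $J=\{i:u_i\ge1/3\}$ and $m=|J|$. We pass from $T$ to $\Phi W^2\Phi^*$ in two steps, through
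\[
T_1=T-\sum_{i\notin J}u_i\phi_i\phi_i^*=\Phi W^2\Phi^*+\sum_{i\in J}u_i\phi_i\phi_i^*,
\qquad \tfrac23T\le T_1\le T .
\]

\emph{Indices outside $J$.} Apply Lemma~\ref{lem:sub}, and then Lemma~\ref{lem:one} with $\rho=\phi_i\phi_i^*$, $B=u_i\rho$ and the constant $\alpha=u_id_i/2$. This gives
\begin{equation}\label{eq:step1}
2\tr T_1^{1/2}-2\tr X\le-\sum_{i\notin J}u_id_i\,\frac{1-u_id_i^2/4}{1-u_id_i^2/2}
\le-\sum_{i\notin J}\left(u_id_i+\tfrac14u_i^2d_i^3\right).
\end{equation}

\emph{Indices in $J$.} Append to $\Phi W$ the columns $\sqrt{u_i}\,\phi_i$, $i\in J$, and call the result $\Psi$. Then $\Psi\Psi^*=T_1$. Apply Lemma~\ref{lem:block} to $\Gamma=(\Psi^*\Psi)^{1/2}=\Psi^*T_1^{-1/2}\Psi$. Its first block column has singular values $r_j$, its trace is $\tr T_1^{1/2}$, and
\[
\tr D=\sum_{i\in J}u_i\inner{\phi_i}{T_1^{-1/2}\phi_i}\ge\sum_{i\in J}u_id_i .
\]
By (\ref{eq:cprop}), $2\delta r_j\le c-t^2+c(r_j-1)_+^2$. Using the second part of (\ref{eq:r}), we obtain
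\begin{equation}\label{eq:step2}
2\sum_jr_j-2\tr T_1^{1/2}\le\sum_{i\in J}\left(c-t^2-2(1-t)u_id_i\right)+c\sum_iu_iv_i .
\end{equation}
(For empty $J$ the left side is zero.)

Now $1-d_i^2=2u_i+2(v_i-d_i)-(1-d_i)^2$, and $\sum_i(v_i-d_i)\le\sum_jr_j-\tr X$ by (\ref{eq:r}). Adding (\ref{eq:step1}) and (\ref{eq:step2}) therefore gives $\Els\le(1+c)\Emin+\sum_i\Delta_i$. With the index suppressed,
\[
\Delta=\begin{cases}
u(1-d)-(1-d)^2-\frac14u^2d^3-cu^2, & u<1/3;\\[1ex]
u-(1-d)^2-2(1-t)ud+c-t^2-cu^2, & u\ge1/3 .
\end{cases}
\]

It remains to check that $\Delta\le0$. Suppose $u<1/3$. If $d<2/3$, then $1-d>u$ and $\Delta<0$. If $d\ge2/3$, then
\[
\Delta\le u^2\left(\tfrac14-\tfrac2{27}-c\right)\le0 .
\]
Suppose $1/3\le u\le1$. Maximizing over all real $d$ gives
\[
\Delta\le(u-1)\left\{\left((1-t)^2-c\right)u-(c-t^2)\right\}.
\]
By (\ref{eq:cprop}), $(1-t)^2-c=(1-2t)-(c-t^2)>0.143>3(c-t^2)$. The expression in braces is thus positive, and $\Delta\le0$. We have proved that $\Els\le\kappa_0\Emin$.

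\subsection{Example: a union of two GU sets}

The canonical frame has $\Els=\Emin$ for a single GU set \cite{EF01}. Two such sets suffice to approach the worst case.

Let $\beta=\xi z/y$. Then $\beta<1$, $\xi^2+\beta^2=(\xi/y)^2$, and $\beta^2y/\xi=t$. Let $m$ be large and $N=m^2$, and denote by $\mathcal F_N$ the unitary Fourier matrix of order $N$. In $\CCC^{N+1}$ we take the following two sets.
\begin{enumerate}
\item The $N$ columns of $\operatorname{diag}(\xi,\dots,\xi,\eta,\dots,\eta)\mathcal F_N$, placed in coordinates $1,\dots,N$. Here $\xi$ occurs $m-1$ times, and $\eta>0$ satisfies $(m-1)\xi^2+(N-m+1)\eta^2=N$.
\item The $m$ columns of $\operatorname{diag}(\beta,\dots,\beta,\omega)\mathcal F_m$, placed in coordinates $1,\dots,m-1$ and $N+1$. Here $\omega>0$ satisfies $(m-1)\beta^2+\omega^2=m$.
\end{enumerate}
All vectors have unit norm, each set is generated by a cyclic group of diagonal unitary matrices, and $T$ is diagonal. On the first and second sets, respectively, $d_i$ equals
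\[
d'=\frac{(m-1)\xi y+(N-m+1)\eta}{N},\qquad d''=\frac{(m-1)t+\omega}{m}=t+o(1).
\]

As a competitor, assign the columns of $\mathcal F_N$ to the first set and zero vectors to the second. On the first set the inner products equal $a=((m-1)\xi+(N-m+1)\eta)/N$. Since $\eta=1+O(1/m)$,
\[
2N(1-a)=(m-1)(\xi-1)^2+(N-m+1)(\eta-1)^2=m(\xi-1)^2+O(1).
\]
Also $2N(1-d')=2N(1-a)+2(m-1)\xi(1-y)$ and $N(1-d')^2=O(1)$. Hence
\begin{align*}
\Emin&\le m\left(1+(\xi-1)^2\right)+O(1),\\
\Els&=m\left(1+(\xi-1)^2+2\xi(1-y)-t^2\right)+o(m).
\end{align*}
From (\ref{eq:par}) we have $\xi(1-y)=\xi\delta+t^2$. Therefore
\[
2\xi(1-y)-t^2=c+\delta(\xi-1)=c\left(1+(\xi-1)^2\right),
\]
and $\Els/\Emin\to1+c$. This completes the proof of the following theorem.

\begin{theorem}[Worst case of the canonical frame]\label{thm:equal}
For any vectors of equal norm, the canonical frame satisfies $\Els\le\kappa_0\Emin$, where $\kappa_0\approx1.2021$ is given by (\ref{eq:c}). Equivalently, for equiprobable pure states the error probability of the square-root measurement is at most $\kappa_0$ times the minimum. No smaller constant holds, even for unions of two GU sets.
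\end{theorem}

\section{Connection with Quantum Recovery}\label{sec:recovery}

The bound (\ref{eq:lzj}) is proved in \cite{LZJ26} for the following more general problem. Given $C_i\ge0$ on $\A_i\otimes\U$, maximize $\sum_i\tr C_iW_i$ over $W_i\ge0$ with $\sum_i\tr_{\A_i}W_i\le I$. Call the maximum $P$.

Choose reference operators $\zeta_i>0$ on $\A_i$ with $\tr\zeta_i\le1$; tensor factors $I$ will be omitted. Put $\rho_i=\zeta_i^{-1/2}C_i\zeta_i^{-1/2}$, and scale the $C_i$ so that $\sum_i\tr\rho_i=1$. The \emph{quadratic solution} is
\[
\widehat W_i=T^{-1/2}C_i\zeta_i^{-1}C_iT^{-1/2},\qquad
T=\sum_i\tr_{\A_i}C_i\zeta_i^{-1}C_i,
\]
where $\U$ is restricted to the support of $T$. Call its value $\Pls$. When every $\A_i$ is one-dimensional and $\zeta_i=1$, this is the LSM. With a single index it includes the quadratic recovery channel of \cite{T10}, the objective being entanglement fidelity at an arbitrary input state \cite{LZJ26}.

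\begin{theorem}[Quadratic recovery]\label{thm:rec}
In this setting $\Pls\ge f(P)$ and $1-\Pls\le\kappa(1-P)$.
\end{theorem}
\begin{proof}
Let $\zeta>0$ act on $\A$, with $\tr\zeta\le1$. Every $W\ge0$ on $\A\otimes\U$ satisfies
\begin{equation}\label{eq:dom}
W\le\zeta^{-1}\otimes\tr_\A W .
\end{equation}
It is enough to check this for $W=vv^*$. Let $\zeta$ have eigenvalues $p_j$, and let $x_j,v_j\in\U$ be the components of $x,v$ along its eigenvectors. Then $|\inner{x}{v}|^2\le\sum_jp_j^{-1}|\inner{x_j}{v_j}|^2$ by the Cauchy--Schwarz inequality, and $v_jv_j^*\le\tr_\A W$.

Write $\mathcal E_i(Y)=\tr_{\A_i}\zeta_i^{1/2}Y\zeta_i^{1/2}$, so that $T=\sum_i\mathcal E_i(\rho_i^2)$. By (\ref{eq:dom}), $Y\le\zeta_i^{-2}\otimes\mathcal E_i(Y)$ for $Y\ge0$. For optimal $W_i$ set
\[
X_i=\zeta_i^{-1}\otimes T^{1/2},\qquad N_i=\zeta_i^{1/2}W_i\zeta_i^{1/2}.
\]
Then $\rho_i^2\le X_i^2$ and $0\le N_i\le I$. Define $K_i,A_i,B_i,D_i$ as in Section~\ref{sec:constraints}, with $X_i$ in place of $X$. Since $\zeta_i^{1/2}\widehat W_i\zeta_i^{1/2}=X_i^{-1}\rho_i^2X_i^{-1}$, the identities (\ref{eq:moments}) hold with $\tr T^{1/2}$ in place of $\tr X$. The constraint (\ref{eq:C1}) follows as before from
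\[
\sum_i\tr N_iX_i=\sum_i\tr W_iT^{1/2}\le\tr T^{1/2}.
\]

The proof of (\ref{eq:PT}), with $C_i,W_i$ in place of $\rho_i,N_i$, gives $P\le\tr(T')^{1/2}$ for
\[
T'=\sum_i\tr_{\A_i}C_iW_iC_i=T-\sum_i\mathcal E_i(D_i).
\]
For $0\le s<1$ let $T_s=(1-s)T+sT'$. Then $\zeta_i^{-2}\otimes T_s\le X_i^2-sD_i$, so
\[
\tr\mathcal E_i(D_i)T_s^{-1/2}=\tr D_i\left(\zeta_i\otimes T_s^{-1/2}\right)\ge\tr D_i(X_i^2-sD_i)^{-1/2}.
\]
Integrating as in Lemma~\ref{lem:sub} yields
\[
\tr(T')^{1/2}-\tr T^{1/2}\le\sum_i\left(\tr(X_i^2-D_i)^{1/2}-\tr X_i\right).
\]
Lemma~\ref{lem:one} now gives (\ref{eq:C2}). The lower bounds of Section~\ref{sec:general} used only (\ref{eq:moments}), (\ref{eq:C1}) and (\ref{eq:C2}), so they apply unchanged.
\end{proof}

\section{Comparison with Other Bounds}\label{sec:compare}

For $P\le P_1$, the inequality $\Pls\ge f(P)$ is that of \cite{LZJ26}, and Theorem~\ref{thm:main} shows that it cannot be improved. For $P_1<P<1$, $f(P)$ is strictly larger than the right side of (\ref{eq:lzj}).

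To see this, note that the pair of Case 1 is, for every $P$, the unique minimizer of the strictly convex function $Pg^2+\eps b^2$ on the convex set $P(1/g-g)\le\eps b$. It lies on the boundary of that set. The pairs of Cases 2 and 3 satisfy $P(1-g)=\eps\psi(b)$ and $g\ge\bar b$. They therefore belong to the set, and lie on its boundary only if $g=\bar b$. But the pair of Case 1 has $g^2+b^2=(1+w^2)/(1+kw^2)$ in the notation of Section~\ref{sec:ext}, and this equals $1$ only at $P=P_1$.

The weighting by norms is necessary. The unweighted canonical frame is the pretty good measurement, whose worst-case factor is exactly $2$ when the norms differ \cite{BK02,T09a}; see \cite{R17} for a refinement that depends on $n$. For two pure states, Tyson \cite{T09a} found the worst-case factor of the LSM to be $(1+\sqrt2)/2\approx1.2071$. Theorem~\ref{thm:main} shows that allowing any number of pure or mixed states raises it only to $\kappa$.

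Holevo \cite{H78} proved that $\Els/\Emin\to1$ when a fixed number of states with fixed priors become orthogonal. Our extremal families have error probability tending to zero, so small error probability alone does not bring the ratio close to $1$, even for equal priors.

For equal norms we have determined the optimal error factor, but not the worst case at each fixed $P$. Nor have we treated the weightings of \cite{LZJ26} with powers other than two.

\end{document}
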